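\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd,bm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\bh}{\mathbf h}
\newcommand{\p}{\mathbf p}
\newcommand{\mo}{\bm m_0}
\newcommand{\er}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\etaa}{\bm\eta}
\newcommand{\sS}{\mathscr S}
\newcommand{\sW}{\mathscr W}
\newcommand{\sP}{\mathscr P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
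\newcommand{\Iq}{\mathcal A_Q}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the existence of the center manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Lellis and Spadaro on the existence of a $C^{3,\kappa}$ center manifold for area minimizing currents. The algorithm, the hypotheses and the exponent are unchanged. Averages of the sheets over different planes are compared by one application of Stokes' theorem, and an elementary interpolation inequality replaces the Schauder-type iteration. The same use of Stokes' theorem centers the approximating map on the normal bundle.
\end{abstract}

\maketitle

\section{Introduction}

In codimension higher than one, an area minimizing current can be singular at a point and still agree there, to high order, with a smooth surface counted several times. For the complex curve $\{(w-z^2)^2=z^7\}\subset\mathbb C^2$, the branching at the origin survives a blow-up only if the mean $z^2$ of the two sheets is subtracted first. Almgren's \emph{center manifold} \cite[Chapter 4]{Alm} performs this subtraction for a general current.

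De Lellis and Spadaro \cite{DS4} found a much shorter construction. They divide a reference plane into cubes $L$, mollify the average of the sheets over a tilted plane adapted to each cube, and glue the resulting functions $g_L$. Their main existence theorem \cite[Theorem 1.17]{DS4} states that the outcome is of class $C^{3,\kappa}$. We reprove it here, for the same functions, as Theorem \ref{t:cm}.

The proof in \cite[Section 5]{DS4} rests on three estimates: mollification hardly moves the average, its derivatives are controlled by a Schauder-type iteration, and averaging almost commutes with small rotations. The scheme is presented for a single sheet in \cite{DScm,DL} and is carried over to other settings in \cite{Sp,DHMS}. The recent works \cite{KW,KMW} simplify the regularity theory in another way, by restricting the situations in which a center manifold is needed. We keep the first of the three estimates and replace the other two.

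\subsection{Changing the plane}
In \cite[Appendix D]{DS4} a rotation is factored into two-dimensional rotations of three types, and multivalued graphs are reparametrized under each of them. Instead, we regard a sum over the sheets as the action of the current $T$ on a form $u\,P^*\omega$, where $P$ is a projection and $\omega$ has top degree. When $P$ changes, $P^*\omega$ changes by an exact form. Since $\partial T=0$, the error is the displacement of $P$ times the tangential derivative of $u$. At scale $\ell$ this is $(\text{tilt}\times\text{height})\times\text{tilt}$, which the stopping conditions bound by a power of $\ell$ larger than $3$.

\subsection{$C^{3,\kappa}$ regularity}
The iteration of \cite{DS4} uses an auxiliary function for each pair formed by a cube and one of its ancestors. We need neither these functions nor any elliptic estimate. Because $g_L$ comes from a mollification, its $k$-th derivatives are $O(\ell^{1-k})$ for \emph{every} $k$, up to a harmless remainder. Interpolating against this crude bound, with $k$ large, turns the $L^1$ closeness of neighboring functions into $C^{3,\kappa}$ closeness. The center manifold is then the sum of a geometrically convergent series.

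\subsection{Approximation on $\cM$}
As a complement we construct the normal approximation of \cite[Theorem 2.4]{DS4}. Our bound for its average is stronger in the directions tangent to the ambient manifold. In the remaining directions a quadratic term appears, and Appendix \ref{a:ex} shows that the bound stated in \cite{DS4} needs this correction. The existence theorem is not affected.

\subsection{What is quoted and what is borrowed}
Besides textbook material from \cite{Sim}, the proof of Theorem \ref{t:cm} quotes only Almgren's approximation theorem, which already enters the definition of $g_L$. No result of \cite{DS4} is assumed. However, the ideas of Propositions \ref{p:tilt} and \ref{p:center}, the proof of Lemma \ref{l:interp} and the outline of Section \ref{s:normal} come from that paper. The argument for the height bound in Lemma \ref{l:start} is that of Spolaor \cite[Theorem 1.5]{Sp}. Lemma \ref{l:stokes} is the classical homotopy formula, used in the spirit of the BV estimates for slices in \cite{JS,AK,DS3}. Interpolation against a very high norm is a familiar device from Nash--Moser schemes.

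\section{The algorithm and the existence theorem}

This section recalls the construction of \cite{DS4}. Its statements are proved in Sections \ref{s:constr} and \ref{s:key}.

\subsection{Notation and assumptions}
We write $\B_r(p)$ for balls of $\R^{m+n}$ and $\p_\pi$ for the orthogonal projection onto a plane $\pi$. We set $B_r(p,\pi)=\B_r(p)\cap(p+\pi)$, $\bC_r(p,\pi)=B_r(p,\pi)+\pi^\perp$ and $\pi_0=\R^m\times\{0\}$. An oriented $m$-plane is identified with its unit $m$-vector. For a ball or cylinder $A$ of radius $r$, the \emph{excess} and the \emph{height} are
\[
\bE(T,A,\pi)=\frac1{2\omega_mr^m}\int_A|\vec T-\pi|^2\,d\|T\|,\qquad
\bh(T,A,\pi)=\sup_{p,q\in A\cap\spt T}|\p_{\pi^\perp}(p-q)|.
\]
A plane is \emph{optimal} in a ball $A$ if it minimizes the excess and, among the minimizers, the height. The corresponding values are $\bE(T,A)$ and $\bh(T,A)$. We say that $T$ has \emph{degree $Q$} in a cylinder if it has no boundary there and projects onto $Q$ times the base.

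For $Q$-valued maps $f=\sum_i\cur{f_i}$ we follow \cite{DS1,DS2}. Thus $\mathcal G$ is the metric of $\Iq$, $\etaa\circ f=Q^{-1}\sum_if_i$ is the average, and $\bG_f$ and $\bT_f$ are the currents induced by the graph and by the image.

\begin{assumption}\label{a:main}
Fix $\eps_0\in\,]0,1]$. The $(m+\bar n)$-dimensional submanifold $\Sigma\subset\B_{7\sqrt m}$ has no boundary in that ball. For each $p\in\Sigma$ it is the graph over $T_p\Sigma$ of a $C^{3,\eps_0}$ map $\Psi_p$, and $\mathbf c(\Sigma):=\sup_p\|D\Psi_p\|_{C^{2,\eps_0}}$. The integral $m$-current $T^0$ is supported in $\Sigma\cap\overline\B_{6\sqrt m}$, minimizes area in $\Sigma$, has no boundary in $\B_{6\sqrt m}$ and has density $Q$ at $0$. Moreover
\begin{gather}
\|T^0\|(\B_{6\sqrt m\rho})\le\big(\omega_mQ(6\sqrt m)^m+\eps_2^2\big)\rho^m\qquad\forall\rho\le1,\label{e:mass}\\
\bE(T^0,\B_{6\sqrt m})=\bE(T^0,\B_{6\sqrt m},\pi_0),\qquad
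\mo:=\max\{\mathbf c(\Sigma)^2,\bE(T^0,\B_{6\sqrt m})\}\le\eps_2^2.\notag
\end{gather}
\end{assumption}

We disregard the trivial case $\mo=0$. Constants $C_0,c_0$ depend only on $m,n,\bar n,Q$ and are called geometric.

\begin{lemma}\label{l:start}
Let $\eps_2$ be small.
\begin{itemize}
\item[(a)] One can modify and extend $\Sigma$ outside $\overline\B_{6\sqrt m}$ so that $T^0$ still minimizes area and each $\Psi_p$ is entire, with $\|D\Psi_p\|_{C^{2,\eps_0}}\le C_0\mo^{1/2}$. After a rotation fixing $\pi_0$, $\Sigma$ is the graph of a map $\Psi:\R^{m+\bar n}\to\R^{n-\bar n}$ with the same bound and $\Psi(0)=0$.
\item[(b)] The current $T:=T^0\res\B_{23\sqrt m/4}$ has degree $Q$ in $\bC_{11\sqrt m/2}(0,\pi_0)$, and $|\p_{\pi_0^\perp}(p)|\le C_0\mo^{1/2}$ for all $p\in\spt T\cap\bC_{5\sqrt m}(0,\pi_0)$.
\end{itemize}
\end{lemma}

From now on $\Sigma$, $\Psi$ and $T$ are as in this lemma. The second fundamental form of $\Sigma$ satisfies $\bA:=\|A_\Sigma\|_{C^0}\le C_0\mo^{1/2}$. We use Almgren's strong approximation theorem in the following form.

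\begin{theorem}[{\cite[Theorem 1.4]{DS3}, numbered 2.4 in the journal}]\label{t:alm}
There are geometric constants $\eps_1>0$ and $\gamma_1\in\,]0,\frac12]$ as follows. Let $\Sigma$ be an entire graph over a plane containing $\pi$, with gradient and $\bA$ at most $c_0$. Let $T$ minimize area in $\Sigma$ and have degree $Q$ in $\bC=\bC_{4r}(p,\pi)$, with $r\le1$, $E:=\bE(T,\bC,\pi)<\eps_1$ and $\bh(T,\bC,\pi)\le r$. Set $B=B_r(p,\pi)$. Then there are $f:B\to\Iq(\pi^\perp)$, with graph in $\Sigma$, and a closed set $K\subset B$ such that $T=\bG_f$ on $K+\pi^\perp$ and
\begin{gather}
\Lip(f)\le C_0(E^{\gamma_1}+r\bA),\notag\\
\inf_P\sup_B\mathcal G(f,Q\cur P)\le C_0\bh(T,\bC,\pi)+C_0(E^{1/2}+r\bA)r,\notag\\
|B\setminus K|+\Big|\|T\|(B+\pi^\perp)-Q|B|-\tfrac12\int_B|Df|^2\Big|\le C_0E^{\gamma_1}(E+r^2\bA^2)r^m.\label{e:alm}
\end{gather}
\end{theorem}

\subsection{Parameters}
Set
\[
\beta_2=4\delta_2=\min\Big\{\frac1{2m},\frac{\gamma_1}{100}\Big\},\qquad
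\kappa=\min\Big\{\frac{\eps_0}2,\frac{\beta_2}4\Big\}.
\]
As in \cite{DS4}, $M_0$ exceeds a geometric constant (here $M_0\ge32$ suffices), and $N_0\in\mathbb N$ satisfies $\sqrt mM_02^{7-N_0}\le1$. The parameters $C_e,C_h>0$ are arbitrary. Fix a radial $\varrho\in C_c^\infty(B_1)$ with $\int\varrho=1$ and $\int|x|^2\varrho=0$, and set $\varrho_s=s^{-m}\varrho(\cdot/s)$. Fix also $\vartheta\in C_c^\infty([-\frac{17}{16},\frac{17}{16}]^m,[0,1])$ equal to $1$ on $[-1,1]^m$.

Constants $C,c$, and those implicit in $O(\cdot)$, depend on $M_0,N_0,C_e,C_h$ and on the fixed data $m,n,\bar n,Q,\eps_0,\varrho,\vartheta$. Throughout, $\eps_2$ is sufficiently small in terms of all of these.

\subsection{The Whitney decomposition}
The cubes of generation $j$ are the closed dyadic cubes $L\subset[-4,4]^m\subset\pi_0$ of side $2\ell(L)=2^{1-j}$. We denote by $x_L$ the center of $L$ and by $tL$ its concentric dilate. By Lemma \ref{l:start} we can choose $p_L=(x_L,y_L)\in\spt T$. Set $r_L=M_0\sqrt m\,\ell(L)$ and $\B_L=\B_{64r_L}(p_L)$.

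\begin{definition}[Refining procedure]
Let $\sW^j=\emptyset$ for $j<N_0$. A cube $L$ of generation $j\ge N_0$ with no ancestor in $\bigcup_{i<j}\sW^i$ belongs to $\sW^j$ if at least one of the following holds, and to $\sS^j$ otherwise:
\begin{itemize}
\item[(EX)] $\bE(T,\B_L)>C_e\mo\,\ell(L)^{2-2\delta_2}$;
\item[(HT)] $\bh(T,\B_L)>C_h\mo^{1/2m}\ell(L)^{1+\beta_2}$;
\item[(NN)] $L$ meets a cube of $\sW^{j-1}$.
\end{itemize}
Set $\sW=\bigcup_j\sW^j$, $\sS=\bigcup_j\sS^j$, $\sP^j=\sS^j\cup\bigcup_{i\le j}\sW^i$ and $\Gamma=[-4,4]^m\setminus\bigcup_{L\in\sW}L$.
\end{definition}

\subsection{Interpolating functions}
For $L\in\sS\cup\sW$ let $\hat\pi_L$ be optimal in $\B_L$. Let $\pi_L$ be an $m$-plane of $T_{p_L}\Sigma$ closest to $\hat\pi_L$, and let $\varkappa_L=T_{p_L}\Sigma\cap\pi_L^\perp$. The \emph{coordinates of $L$} are $(x,y,z)\in\pi_L\times\varkappa_L\times(T_{p_L}\Sigma)^\perp$, with origin at $p_L$. In them $\Sigma=\{z=\psi_L(x,y)\}$, where $\psi_L(0)=0$ and $D\psi_L(0)=0$.

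\begin{lemma}\label{l:def}
Theorem \ref{t:alm} applies in $\bC_{32r_L}(p_L,\pi_L)$. Let $f_L$ be a resulting map and, for $|x|<7r_L$, set
\[
\bar h_L=\p_{\varkappa_L}(\etaa\circ f_L)*\varrho_{\ell(L)},\qquad
h_L(x)=\big(\bar h_L(x),\psi_L(x,\bar h_L(x))\big).
\]
In $\bC_{5r_L}(p_L,\pi_0)$ the graph of $h_L$ is the graph of a $C^{3,\eps_0}$ map $g_L:B_{5r_L}(x_L)\to\pi_0^\perp$.
\end{lemma}

Let $\vartheta_L=\vartheta((\cdot-x_L)/\ell(L))$. On $I:=\,]-4,4[^m$ define
\[
\hat\varphi_j=\frac{\sum_{L\in\sP^j}\vartheta_Lg_L}{\sum_{L\in\sP^j}\vartheta_L},\qquad
\varphi_j=\big(\bar\varphi_j,\Psi(\cdot,\bar\varphi_j)\big),
\]
where $\bar\varphi_j$ consists of the first $\bar n$ components of $\hat\varphi_j$.

\begin{theorem}[Existence of the center manifold]\label{t:cm}
Let Assumption \ref{a:main} hold with $\eps_2$ sufficiently small. Then:
\begin{itemize}
\item[(i)] $\|D\varphi_j\|_{C^{2,\kappa}}\le C\mo^{1/2}$ and $\|\varphi_j\|_{C^0}\le C\mo^{1/2m}$;
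\item[(ii)] $\varphi_j=\varphi_k$ on $\frac98L\cap I$ whenever $L\in\sW^i$ and $j,k\ge i+2$;
\item[(iii)] the $\varphi_j$ converge in $C^3$ to a map $\varphi$, whose graph $\cM$ is a $C^{3,\kappa}$ submanifold of $\Sigma$.
\end{itemize}
\end{theorem}

\section{The normal approximation}

Set $\Phi(\xi)=(\xi,\varphi(\xi))$. The unit normal disks to $\cM$ are pairwise disjoint. Let $\mathbf U$ be their union and $\p:\mathbf U\to\cM$ the projection. The \emph{Whitney region} of $L\in\sW$ is $\cL=\Phi(\frac{17}{16}L\cap[-\frac72,\frac72]^m)$.

\begin{theorem}\label{t:normal}
Let $\gamma_2=\gamma_1/4$. There are a Lipschitz map $F=\sum_i\cur{q+N_i(q)}$ from $\cM$ to $\Iq(\mathbf U\cap\Sigma)$, with $N_i(q)\perp T_q\cM$, and a closed set $\cK\subset\cM$ containing $\Phi(\Gamma\cap I)$, such that $\bT_F=T$ on $\p^{-1}(\cK)$. For $L\in\sW$ and $\ell=\ell(L)$, the map $N=\sum_i\cur{N_i}$ satisfies
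\begin{gather}
\Lip(N|_\cL)\le C\mo^{\gamma_2}\ell^{\gamma_2},\qquad\|N\|_{C^0(\cL)}\le C\mo^{1/2m}\ell^{1+\beta_2},\label{e:N1}\\
|\cL\setminus\cK|+\|\bT_F-T\|(\p^{-1}(\cL))\le C\mo^{1+\gamma_2}\ell^{m+2+\gamma_2},\label{e:N2}\\
\int_\cL|DN|^2\le C\mo\,\ell^{m+2-2\delta_2},\label{e:N3}\\
\int_\cL|(\etaa\circ N)^\top|\le C\mo\,\ell^{m+3+\beta_2/2},\qquad|(\etaa\circ N)^\perp|\le C_0\bA|N|^2.\label{e:N4}
\end{gather}
Here $\top$ and $\perp$ denote the components tangent and normal to $\Sigma$ at $q$.
\end{theorem}

Estimates \eqref{e:N1}--\eqref{e:N3} are those of \cite[Theorem 2.4]{DS4}. In place of \eqref{e:N4}, that theorem asserts, for $a>0$ and Borel sets $\mathcal V\subset\cL$,
\begin{equation}\label{e:old}
\int_{\mathcal V}|\etaa\circ N|\le C\mo\big(\ell^{m+3+\beta_2/3}+a\,\ell^{2+\gamma_2/2}|\mathcal V|\big)+\frac Ca\int_{\mathcal V}\mathcal G(N,Q\cur{\etaa\circ N})^{2+\gamma_2}.
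\end{equation}
By \eqref{e:N4} this bound holds for the tangential component, and hence in full when $\Sigma$ is a plane. For curved $\Sigma$ it can fail, see Appendix \ref{a:ex}.

\section{Construction of the center manifold}\label{s:constr}

For a cube $L$ with $\ell=\ell(L)$, the expected sizes of the tilt, the height, the Lipschitz constant and the $L^1$ error are
\[
\tau=\mo^{1/2}\ell^{1-\delta_2},\quad\sigma=\mo^{1/2m}\ell^{1+\beta_2},\quad\lambda=\tau^{2\gamma_1},\quad
\er=\tau^2\ell^{m+1+\beta_2}=\mo\,\ell^{m+3+\beta_2/2}.
\]
We shall use freely that $\mo^{1/2}\ell\le\tau\le\lambda\le\ell^{\beta_2}$, $\tau\ell\le\sigma$ and $\tau^2\sigma\ell^m\le\er$, and that $\sigma/\ell$ is as small as we wish. Two cubes of $\sS\cup\sW$ are \emph{adjacent} if they intersect and their generations differ by at most one. This includes a father and its son.

\subsection{Preliminaries}
Away from its boundary, a current $S$ minimizing area in $\Sigma$ satisfies
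\begin{equation}\label{e:var}
\int\dv_SX\,d\|S\|=-\int X\cdot\bH\,d\|S\|,
\end{equation}
where $\bH(p)\perp T_p\Sigma$ is the trace of $A_\Sigma(p)$ on $\vec S(p)$. By \eqref{e:mass} and the monotonicity formula \cite[\S17]{Sim}, $\|T\|(\B_r(p))$ is comparable to $r^m$ for $p\in\spt T\cap\B_{5\sqrt m}$ and $r\le\frac12$.

\begin{proof}[Proof of Lemma \ref{l:start}]
(a) Multiply $\Psi_0$ by a cutoff supported in $\B_{7\sqrt m}$ and equal to $1$ on $\B_{13\sqrt m/2}$. By the implicit function theorem, the new $\Sigma$ is an entire graph, with the required bound, over every plane within $C_0\mo^{1/2}$ of $T_0\Sigma$. Its tangent planes are of this kind. So is some plane containing $\pi_0$, because $|\vec T^0(p)-\pi_0|\le C_0\mo^{1/2}$ at some point where $\vec T^0(p)$ is tangent to $\Sigma$.

Let $S$ minimize area in the new $\Sigma$, with $\partial S=\partial T^0$. By monotonicity $S$ has compact support. Test \eqref{e:var} with $X=\phi(|p|)p$, where $\phi$ is nondecreasing and vanishes near $[0,6\sqrt m]$. Since $\bH$ is small and vanishes outside $\B_{8\sqrt m}$, we have $|X\cdot\bH|\le\phi/2$, whereas $\dv_SX\ge m\phi$. Hence $\spt S\subset\overline\B_{6\sqrt m}$, so $S$ is a competitor in the original $\Sigma$ and $\mathbf M(T^0)\le\mathbf M(S)$.

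(b) For $5\sqrt m\le R\le6\sqrt m$ set $D_R=\mo+(\|T^0\|(\B_R)-Q\omega_mR^m)_+$. Let $p^\nu$ be the component of $p$ normal to $\vec T^0(p)$. Since $0\in\Sigma$, we have $|p\cdot\bH(p)|\le C_0\mo|p|^2$. The monotonicity identity at $0$ therefore gives $\int_{\B_R}|p^\nu|^2d\|T^0\|\le C_0D_R$. As $|\p_{\pi_0^\perp}p|\le|p^\nu|+C_0|\vec T^0-\pi_0|$, the same bound holds for $\p_{\pi_0^\perp}p$.

The function $v=(|\p_{\pi_0^\perp}p|^2+\mo)^{1/2}+C_0\mo^{1/2}|p|^2$ satisfies $\dv_{T^0}Dv+\bH\cdot Dv\ge0$, because its first summand is convex and $1$-Lipschitz. The mean value inequality for such functions \cite[\S18]{Sim} reads $v(p)\le C_0\rho^{-m}\int_{\B_\rho(p)}v\,d\|T^0\|$ for $p\in\spt T^0$. Thus
\begin{equation}\label{e:height}
|\p_{\pi_0^\perp}p|\le C_0D_R^{1/2}\qquad\text{on }\spt T^0\cap\B_{R-\sqrt m/5}.
\end{equation}
With $R=6\sqrt m$, this places $\spt T$ within $C_0\eps_2$ of $\pi_0$. Now let $R=11\sqrt m/2$. By the constancy theorem $T$ has some degree $k$ in $\bC_R(0,\pi_0)$, so its mass there is $k\omega_mR^m+O(\mo)$. This mass lies between $\|T^0\|(\B_R)$ and $\|T^0\|(\B_{R+C_0\eps_2})$. Both equal $Q\omega_mR^m+O(\eps_2)$, by monotonicity and \eqref{e:mass}. Hence $k=Q$ and $D_R\le C_0\mo$, and a second use of \eqref{e:height} concludes the proof.
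\end{proof}

\subsection{Tilting of planes}
Call $\pi$ \emph{admissible} if $|\pi-\pi_0|\le c_0$. We take $c_0$ so small that these planes form a connected set and satisfy $\|\p_\pi-\p_{\pi_0}\|\le\frac1{50}$ in the operator norm.

\begin{proposition}\label{p:tilt}
Let $L\in\sS\cup\sW$. Then $\B_L\subset\B_{5\sqrt m}$ and:
\begin{itemize}
\item[(i)] for admissible $\pi$, $\spt T\cap\bC_{32r_L}(p_L,\pi)\subset\B_L$, and $T$ has degree $Q$ in this cylinder;
\item[(ii)] $|\pi_L-\pi_0|\le C\mo^{1/2}$, $\bE(T,\B_L,\pi_L)\le C\tau^2$ and $\bh(T,\B_L,\pi_L)\le C\sigma$;
\item[(iii)] if $H$ is adjacent to $L$ and $\ell(H)\le\ell(L)$, then $|p_H-p_L|\le r_L/8$ and $|\pi_H-\pi_L|\le C\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $J$ be the father of $L$. In generation $N_0$, set formally $\B_J=\B_{5\sqrt m}$ and $\hat\pi_J=\pi_0$. We show by induction that
\begin{equation}\label{e:ind}
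\B_L\subset\B_J,\qquad\spt T\cap\bC_{32r_L}(p_L,\pi)\subset\B_J\quad\text{for admissible }\pi.
\end{equation}
In generation $N_0$ we have $64r_L\le\frac12$. A point $p\in\spt T$ of the cylinder then satisfies $|\p_{\pi_0}(p-p_L)|\le\frac14+\frac{12\sqrt m}{50}\le\frac{\sqrt m}2$. So \eqref{e:ind} follows from Lemma \ref{l:start}(b).

Assume \eqref{e:ind} for $L$ and its ancestors. Since $J\in\sS$ (in generation $N_0$, by Assumption \ref{a:main} and Lemma \ref{l:start}),
\begin{equation}\label{e:father}
\bE(T,\B_L)\le\bE(T,\B_L,\hat\pi_J)\le C\tau^2,\qquad\bh(T,\B_J,\hat\pi_J)\le C\sigma.
\end{equation}
The lower mass bound gives $|\hat\pi_L-\hat\pi_J|\le C\tau$. These constants do not depend on the generation, so summing over the ancestors yields $|\hat\pi_J-\pi_0|\le C\mo^{1/2}$. In particular $\hat\pi_J$ is admissible. For $p,q\in\spt T\cap\B_J$ and admissible $\pi$ we get $|\p_{\pi^\perp}(p-q)|\le\frac1{25}|p-q|+C\sigma$, and hence
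\[
|p-q|\le\tfrac32|\p_\pi(p-q)|+\ell.
\]
Taking $q=p_L$ proves the inclusion in (i). Taking also $p=p_H$ and $\pi=\pi_0$, with $H$ as in (iii), gives $|p_H-p_L|\le4\sqrt m\,\ell\le r_L/8$. These two facts imply \eqref{e:ind} for the sons of $L$, which closes the induction.

By the constancy theorem, $T$ has a degree in each cylinder of (i). The degree depends continuously on $\pi$ and equals $Q$ at $\pi_0$, so (i) holds. Next, at some $p\in\B_L$ the plane $\vec T(p)$ lies in $T_p\Sigma$ and within $C\tau$ of $\hat\pi_L$. Since $|T_p\Sigma-T_{p_L}\Sigma|\le C\tau$, we get $|\pi_L-\hat\pi_L|\le C\tau$, and (ii) follows from \eqref{e:father}. Finally, $\B_H\cap\B_L\supset\B_{r_L}(p_L)$, so the excess bounds in (ii) give $|\pi_H-\pi_L|\le C\tau$.
\end{proof}

\subsection{First estimates on the interpolating functions}
By Proposition \ref{p:tilt}, Theorem \ref{t:alm} applies with $r=8r_L$ and $E\le C\tau^2$. In the coordinates of $L$, the map $f=f_L$ satisfies
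\begin{equation}\label{e:f}
\begin{gathered}
\Lip(f)\le C\lambda,\qquad|f|\le C\sigma,\qquad\int|Df|^2\le C\tau^2\ell^m,\\
\|T-\bG_f\|(\bC_{8r_L}(p_L,\pi_L))\le C\lambda\tau^2\ell^m.
\end{gathered}
\end{equation}
The second bound holds because the graph of $f$ meets $\spt T$, and the third follows from \eqref{e:alm}. For the last, the mass of $T$ over $K$ is $Q|K|+\frac12\int_K|Df|^2+O(\int|Df|^4)$. Subtracting this in \eqref{e:alm} bounds the mass of $T$ over $B\setminus K$, while that of $\bG_f$ is at most $C|B\setminus K|$.

Placing all derivatives but one on the kernel, we deduce
\begin{equation}\label{e:h}
|h_L|\le C\sigma,\qquad|Dh_L|\le C\tau,\qquad|D^k\bar h_L|\le C_k\tau\ell^{1-k}\quad\forall k\ge1.
\end{equation}
We shall use the scaled norms
\[
\|w\|_{\ell,A}=\sum_{i=0}^3\ell^i\|D^iw\|_{C^0(A)}+\ell^{3+\kappa}[D^3w]_{\kappa,A}.
\]
The next lemma completes the proof of Lemma \ref{l:def}.

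\begin{lemma}\label{l:smooth}
The map $g_L$ exists on $B=B_{5r_L}(x_L)$, with $|g_L-y_L|\le C\mo^{1/2m}\ell$ and $|Dg_L|\le C\mo^{1/2}$. Moreover, there is $\tilde g_L\in C^\infty(\overline B)$ such that
\[
\|g_L-\tilde g_L\|_{\ell,B}\le C\mo^{1/2}\ell^{3+\eps_0},\qquad|D^k\tilde g_L|\le C_k\mo^{1/2}\ell^{1-k}\quad\forall k\ge1.
\]
\end{lemma}

\begin{proof}
Dilate by $r_L^{-1}$ about $p_L$, and let $\bar h,\psi$ be the rescalings of $\bar h_L,\psi_L$. Let $\tilde\psi$ be the cubic Taylor polynomial of $\psi$ at $0$. On $\B_6$ we then have $\|\psi-\tilde\psi\|_{C^{3,\eps_0}}\le C\mo^{1/2}\ell^{2+\eps_0}$. Consider there the maps
\[
U=\big(y-\bar h(x),\,z-\psi(x,y)\big),\qquad\tilde U=\big(y-\bar h(x),\,z-\tilde\psi(x,y)\big),
\]
as functions of $(\xi,v)\in\pi_0\times\pi_0^\perp$. By \eqref{e:h} and Proposition \ref{p:tilt}(ii), each has the form $\p_{\pi_L^\perp}v+W$, with $|W|\le C\mo^{1/2m}$ and $\|DW\|_{C^{2,\eps_0}}\le C\mo^{1/2}$. For $\tilde U$ we also have $|D^kW|\le C_k\mo^{1/2}$ for all $k\ge1$.

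By the contraction principle, for $|\xi|\le5$ the equations $U=0$ and $\tilde U=0$ have unique solutions $g(\xi)$ and $\tilde g(\xi)$ in $\{|v|\le1\}$. The rescaled graph of $h_L$ lies in this strip, so over $B_5$ it is the graph of $g$. The implicit function theorem gives $|g|\le C\mo^{1/2m}$, $\|Dg\|_{C^{2,\eps_0}}\le C\mo^{1/2}$ and $|D^k\tilde g|\le C_k\mo^{1/2}$. Finally,
\[
\Big(\int_0^1D_v\tilde U\big(\xi,\tilde g+t(g-\tilde g)\big)dt\Big)(g-\tilde g)=(\tilde U-U)(\xi,g).
\]
The matrix on the left has an inverse bounded in $C^{3,\eps_0}$, and $\tilde U-U=(0,\psi-\tilde\psi)$. Thus $\|g-\tilde g\|_{C^{3,\eps_0}}\le C\mo^{1/2}\ell^{2+\eps_0}$, and it remains to scale back.
\end{proof}

\subsection{The key estimate and the proof of Theorem \ref{t:cm}}

\begin{proposition}\label{p:key}
Let $H,L$ be adjacent, with $\ell=\ell(H)\le\ell(L)$, and let $B=B_{4r_H}(x_H)$. Then
\begin{align}
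\|g_H-g_L\|_{L^1(B)}&\le C\er,\label{e:L1}\\
\|g_H-g_L\|_{\ell,B}&\le C\mo^{1/2}\ell^{3+3\kappa/2}.\label{e:C3}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:cm}]
We first note that, for the distance in the maximum norm,
\begin{equation}\label{e:sep}
\operatorname{dist}(L,J)\ge\ell(L)\qquad\text{if }L\in\sW^i,\ J\in\sS^j,\ j>i.
\end{equation}
Indeed, the cube of generation $i+1$ containing $J$ is in $\sS$, so by (NN) it misses $L$. Both that cube and $L$ are unions of cells of the grid of mesh $\ell(L)$.

Let $L'$ denote the interior of $\frac98L\cap I$. If $H,L\in\sP^j$ and $H'\cap L'\neq\emptyset$, then $H$ and $L$ are adjacent. In fact \eqref{e:sep}, applied to the father of the smaller cube, shows that their generations differ by at most one. If they were disjoint, their distance would then be at least $\max\{\ell(H),\ell(L)\}$.

Consequently, on $L'$ the functions $\chi_H=\vartheta_H/\sum_{M\in\sP^j}\vartheta_M$ satisfy $|D^i\chi_H|\le C\ell^{-i}$ for $i\le4$, where $\ell=\ell(L)$. Moreover $\hat\varphi_j-g_L=\sum_H\chi_H(g_H-g_L)$ there, with $H$ running over cubes adjacent to $L$. Proposition \ref{p:key} gives, for all $L\in\sP^j$,
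\begin{equation}\label{e:local}
\|\hat\varphi_j-g_L\|_{\ell,L'}\le C\mo^{1/2}\ell^{3+3\kappa/2},\qquad\|\hat\varphi_j-g_L\|_{L^1(L')}\le C\er.
\end{equation}
With Lemmas \ref{l:start} and \ref{l:smooth}, this shows that $\hat\varphi_{N_0}$ satisfies the bounds in (i).

The family $\sP^{j+1}$ arises from $\sP^j$ by replacing each $J\in\sS^j$ with its sons. So $d_j=\hat\varphi_{j+1}-\hat\varphi_j$ vanishes outside the cubes $\frac{17}{16}J$, and (ii) follows from \eqref{e:sep}. Each $\frac{17}{16}J$ is the union of the cubes $\frac98H$ over the sons $H$ of $J$. On $H'$ we write
\[
d_j=(\hat\varphi_{j+1}-g_H)+(g_H-g_J)+(g_J-\hat\varphi_j)
\]
and apply \eqref{e:local} and \eqref{e:C3}. Since $D^3d_j$ is continuous and a segment of length $2^{-j}$ meets boundedly many of the boxes $H'$, we obtain
\begin{equation}\label{e:dj}
\|d_j\|_{2^{-j},I}\le C\mo^{1/2}2^{-j(3+3\kappa/2)},\qquad\text{hence}\quad\|d_j\|_{C^{3,\kappa}(I)}\le C\mo^{1/2}2^{-j\kappa/2}.
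\end{equation}
Thus the $\hat\varphi_j$ converge in $C^{3,\kappa}$ and satisfy the bounds in (i). Claims (i) and (iii) follow from the chain rule and the bounds on $\Psi$.
\end{proof}

\section{Proof of the key estimate}\label{s:key}

In the coordinates of $L$, define for $|x|<7r_L$
\[
u_L(x,y,z)=y-\bar h_L(x)\in\varkappa_L.
\]
The graph of $h_L$ is $\Sigma\cap\{u_L=0\}$. We show that the sum of $u_L$ over the sheets of $T$ is small, first along the fibers of $\p_{\pi_L}$ and then along those of $\p_{\pi_H}$. Currents act on vector-valued forms componentwise, and $dx=dx^1\wedge\dots\wedge dx^m$.

\subsection{The average is almost unchanged by mollification}

\begin{proposition}\label{p:center}
Let $L\in\sS\cup\sW$, and let $S$ be $T$ or $\bG_{f_L}$. In the coordinates of $L$,
\[
|S(u_L\,\zeta(x)\,dx)|\le C\er\,\|\zeta\|_{C^0}\qquad\forall\zeta\in C_c^\infty(B_{7r_L}).
\]
\end{proposition}

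\begin{proof}
We drop the index $L$. Fix a unit vector $e\in\varkappa$ and set $v=e\cdot\etaa\circ f$. Then $e\cdot\bG_f(u\,\zeta\,dx)=Q\int\zeta\,(v-v*\varrho_\ell)$. By \eqref{e:f} and \eqref{e:h}, replacing $\bG_f$ with $T$ costs at most $C\sigma\lambda\tau^2\ell^m\|\zeta\|_{C^0}$. So it suffices to prove
\begin{equation}\label{e:moll}
\|v-v*\varrho_\ell\|_{L^1(B_{7r})}\le C\er.
\end{equation}

The vector $e+\partial_e\psi$ is tangent to $\Sigma$, so $e\cdot\bH=-\partial_e\psi\cdot\bH$. Let $\bH_0$ be the trace of $A_\Sigma(0)$ on $\pi$. At $\|T\|$-a.e.\ point over $B_{8r}$ we have $|y|\le C\sigma$, and therefore
\[
\partial_e\psi=D^2\psi(0)(e,x)+O(\mo^{1/2}\ell^{1+\beta_2}),\qquad\bH=\bH_0+O\big(\mo^{1/2}(\ell+|\vec T-\pi|)\big).
\]
The linear function $a(x)=D^2\psi(0)(e,x)\cdot\bH_0$ is $O(\mo\ell)$, and it follows that
\[
-e\cdot\bH=a(x)\langle\vec T,dx\rangle+O\big(\mo\ell(\ell^{\beta_2}+|\vec T-\pi|)\big).
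\]
Test \eqref{e:var} with $X=\zeta(x)e$, where $\zeta\in C_c^\infty(B_{8r})$. The main term on the right is $T(a\zeta\,dx)=Q\int a\zeta$. On the left, replace $T$ by $\bG_f$. A sheet $f_i$, with induced metric $\mathsf g=\mathrm{Id}+Df_i^{\,t}Df_i$, contributes the integrand
\[
\sqrt{\det\mathsf g}\;\mathsf g^{jk}\,\partial_j\zeta\,\partial_k(e\cdot f_i)=D\zeta\cdot D(e\cdot f_i)+O(|D\zeta||Df_i|^3).
\]
Hence
\begin{equation}\label{e:pde}
\Big|\int Dv\cdot D\zeta-\int a\zeta\Big|\le C\int\big(|D\zeta|+\ell^{-1}|\zeta|\big)\,d\mu,
\end{equation}
where $\mu$ is the measure on $B_{8r}$ given by
\[
\mu=|Df|^3dx+(\p_\pi)_\sharp\Big(\|T-\bG_f\|+\mo\ell^2\big(\ell^{\beta_2}+|\vec T-\pi|\big)\|T\|\Big).
\]
By \eqref{e:f} and the excess bound, $\mu(B_{8r})\le C\tau^2\ell^{m+\beta_2}=C\er/\ell$.

Let $\varsigma$ be the Newtonian potential with $\Delta\varsigma=\varrho-\varrho_{1/2}$. The right side is radial with zero integral, so $\varsigma$ is radial and belongs to $C_c^\infty(B_1)$. Moreover $2m\int\varsigma=\int|x|^2\Delta\varsigma=0$. For $s\le\ell$ and $x_0\in B_{7r}$, take $\zeta=s^{2-m}\varsigma((x_0-\cdot)/s)$ in \eqref{e:pde}. Then $\int a\zeta=0$ because $a$ is linear, so the left side equals $|v*\varrho_s-v*\varrho_{s/2}|(x_0)$. Integrating in $x_0$ gives
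\[
\|v*\varrho_s-v*\varrho_{s/2}\|_{L^1(B_{7r})}\le Cs\,\mu(B_{8r}).
\]
Summing over $s=\ell,\ell/2,\ell/4,\dots$ proves \eqref{e:moll}.
\end{proof}

\subsection{Changing the projection}

\begin{lemma}\label{l:stokes}
Let $S$ be an integer rectifiable $m$-current without boundary in an open set $\Omega$. Let $P_0,P_1\in C^2(\Omega,\R^m)$ satisfy $|DP_i|\le C_0$, let $u\in C^1(\Omega)$, and let $\omega=\zeta\,dx$ with $\zeta\in C_c^\infty(\R^m)$. Assume that
\[
Z=\big\{p\in\Omega\cap\spt S:\text{ the segment }[P_0(p),P_1(p)]\text{ meets }\spt\zeta\big\}
\]
is compact. Then, with $\nabla_S$ the tangential gradient,
\[
|S(u\,P_1^*\omega)-S(u\,P_0^*\omega)|\le C_0\|\zeta\|_{C^0}\int_Z|P_1-P_0|\,|\nabla_Su|\,d\|S\|.
\]
\end{lemma}

\begin{proof}
Set $P_t=(1-t)P_0+tP_1$. Since $d\omega=0$, the homotopy formula gives $P_1^*\omega-P_0^*\omega=d\alpha$, where
\[
\alpha=\int_0^1\zeta(P_t)\sum_{j=1}^m(-1)^{j-1}(P_1^j-P_0^j)\,dP_t^1\wedge\dots\wedge\widehat{dP_t^j}\wedge\dots\wedge dP_t^m\;dt.
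\]
Thus $|\alpha|\le C_0\|\zeta\|_{C^0}|P_1-P_0|$ and $\spt\alpha\cap\spt S\subset Z$. From $S(d(u\alpha))=0$ we get $S(u\,d\alpha)=-S(du\wedge\alpha)$. It remains to observe that $|\langle du\wedge\alpha,\vec S\rangle|\le|\nabla_Su||\alpha|$.
\end{proof}

\subsection{Proof of \eqref{e:L1}}
Let $(x,y,z)$ be the coordinates of $H$ and $(x',y',z')$ those of $L$. The quantities $\tau,\sigma,\er$ of the two cubes are comparable, and we do not distinguish them. Fix $\zeta\in C_c^\infty(B_{5r_H})$ with $|\zeta|\le1$, and set $\omega=\zeta\,dx$.

\medskip
\textbf{Step 1: $u_L$ is also centered over $\pi_H$.}
Take $p_H$ as origin. Let $P_0$ and $P_1$ be the projections onto $\pi_H$ along $\pi_H^\perp$ and along $\pi_L^\perp$, respectively. The linear map $P_1-P_0$ vanishes on $\pi_H$ and has norm at most $C\tau$. Hence
\[
|p-P_0p|\le C\sigma,\qquad|P_1p-P_0p|\le C\tau\sigma\qquad\text{on }\spt T\cap\B_H.
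\]
We apply Lemma \ref{l:stokes} to $T$ and $u_L$ in $\Omega=\B_{6r_H}(p_H)\subset\B_{7r_L}(p_L)$. The set $Z$ is compact, since it lies in $\B_{5r_H+C\sigma}(p_H)$. The forms $P_0^*\omega$ and $P_1^*\omega$ are supported in $\bC_{5r_H}(p_H,\pi_H)$ and $\bC_{5r_H}(p_H,\pi_L)$. By Proposition \ref{p:tilt}(i) their supports meet $\spt T$ only in $\B_H$, and thus only in $Z$. So nothing is lost by restricting $T$ to $\Omega$.

Since $P_1$ is an affine function of $x'$ alone, $P_1^*\omega=\zeta'(x')\,dx'$ with $\zeta'\in C_c^\infty(B_{7r_L})$ and $|\zeta'|\le2$. Proposition \ref{p:center} gives $|T(u_LP_1^*\omega)|\le C\er$. By \eqref{e:h}, $|\nabla_Tu_L|\le C(|\vec T-\pi_L|+\tau)$, so $\int_\Omega|\nabla_Tu_L|\,d\|T\|\le C\tau\ell^m$. Therefore
\begin{equation}\label{e:step1}
|T(u_L\,\zeta(x)\,dx)|\le C\er+C\tau\sigma\cdot\tau\ell^m\le C\er.
\end{equation}

\medskip
\textbf{Step 2: $u_L$ is small on the graph of $h_H$.}
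Let $p=(x,y,z)\in\spt T$ with $|x|<5r_H$, and set $q(x)=(x,h_H(x))$. Both points lie in $\Sigma\cap\Omega$. As $|u_H(p)|\le C\sigma$ and $|D\psi_H|\le C\tau$ there,
\[
p-q(x)=u_H(p)+w,\qquad w\perp T_{p_H}\Sigma,\quad|w|\le C\tau\sigma.
\]
Recall that $|\pi_H-\pi_L|+|T_{p_H}\Sigma-T_{p_L}\Sigma|\le C\tau$. It follows that $|\p_{\varkappa_L}w|\le C\tau^2\sigma$ and $|\p_{\pi_L}(p-q(x))|\le C\tau\sigma$. Since $|D\bar h_L|\le C\tau$, we obtain
\[
u_L(q(x))=u_L(p)-\p_{\varkappa_L}u_H(p)+O(\tau^2\sigma).
\]
Multiply by $\zeta(x)\,dx$ and apply $T$. The left side becomes $Q\int\zeta\,u_L\circ q$. The right side is $O(\er)$, by \eqref{e:step1} and by Proposition \ref{p:center} for $H$. Taking the supremum over $\zeta$,
\begin{equation}\label{e:step2}
\int_{B_{5r_H}}|u_L(q(x))|\,dx\le C\er.
\end{equation}

\medskip
\textbf{Step 3: conclusion.}
For $\xi\in B$ we have $(\xi,g_H(\xi))=q(x)$ with $|x|<5r_H$, and the change of variables $\xi\mapsto x$ is $2$-biLipschitz. Let $q'$ be the point of the graph of $h_L$ with the same coordinate $x'$ as $q(x)$. Since $q(x)\in\Sigma$, we have $|q(x)-q'|\le2|u_L(q(x))|$. Also $q'\in\B_{5r_L}(p_L)$, so $q'$ lies on the graph of the $1$-Lipschitz map $g_L$. Hence $|g_H(\xi)-g_L(\xi)|\le4|u_L(q(x))|$, and \eqref{e:L1} follows from \eqref{e:step2}.\qed

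\subsection{Proof of \eqref{e:C3}}
Set $w=\tilde g_H-\tilde g_L$ and recall that $2\kappa=\min\{\eps_0,\beta_2/2\}$. By Lemma \ref{l:smooth} it suffices to estimate $\|w\|_{\ell,B}$. The same lemma and \eqref{e:L1} give
\[
\|w\|_{L^1(B)}\le C\mo^{1/2}\ell^{m+3+2\kappa},\qquad\|D^kw\|_{C^0(B)}\le C_k\mo^{1/2}\ell^{1-k}.
\]
Fix $\theta=\kappa/(2m+8)$ and an integer $k\ge3/\theta$. Lemma \ref{l:interp}, with $t=\ell^{1+\theta}$, yields
\[
\|w\|_{\ell,B}\le C\ell^{-4\theta}\sum_{i=0}^4t^i\|D^iw\|_{C^0(B)}
\le C\mo^{1/2}\ell^{-4\theta}\big(\ell^{3+2\kappa-m\theta}+\ell^{1+k\theta}\big)\le C\mo^{1/2}\ell^{3+3\kappa/2}.
\]
This completes the proofs of Proposition \ref{p:key} and Theorem \ref{t:cm}.\qed

\section{Proof of Theorem \ref{t:normal}}\label{s:normal}

Here we quote two general facts on multivalued maps.
\begin{itemize}
\item[(E)] \cite[Theorem 1.7]{DS1}. A bounded Lipschitz $Q$-valued map on a subset of $\R^m$ extends to $\R^m$. Its Lipschitz constant and supremum norm grow at most by a geometric factor.
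\item[(R)] \cite[Theorem 5.1]{DS2}. Let $r<\frac12$, $\phi\in C^3(B_r,\R^n)$ and $f:B_{2r}\to\Iq(\R^n)$ satisfy $\|\phi\|_{C^2}+\Lip(f)\le c_0$ and $|\phi|,|f|\le c_0r$. In the normal neighborhood of the graph of $\phi$ we have $\bG_f=\bT_F$, where $F=\sum_i\cur{q+N_i(q)}$, the $N_i$ are normal to that graph, and
\[
\Lip(N)\le C_0\big(\|D^2\phi\|_{C^0}\|N\|_{C^0}+\|D\phi\|_{C^0}+\Lip(f)\big).
\]
\end{itemize}

\subsection{Local approximations}
Extend $\varphi$ to $\pi_0$ with comparable norms, and extend $\p$ accordingly. Fix $L\in\sS\cup\sW$ and use its coordinates. The graph of $g_L$ lies in $\Sigma$. So \eqref{e:local} and \eqref{e:dj} give $|\varphi-g_L|+\ell|D(\varphi-g_L)|\le C\mo^{1/2}\ell^3$ on $L'$, and
\begin{equation}\label{e:phiL1}
\|\varphi-g_L\|_{L^1(L')}\le C\er\qquad\text{if }L\in\sW.
\end{equation}
Let $\cM_L\supset\cL':=\Phi(L')$ be the part of the extended manifold where $|x|<r_L$. By \eqref{e:h} and Theorem \ref{t:cm}(i), it is the graph of a map $\phi$ with $|\phi|\le C\sigma$, $|D\phi|\le C\tau$ and $|D^2\phi|\le C\mo^{1/2}$.

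The fiber of $\p$ over $q\in\cM_L$ lies in $\bC_{2r_L}(p_L,T_q\cM_L)$. By Proposition \ref{p:tilt}(i) it meets $\spt T$ only in $\B_L$. Hence at all points $p\in\p^{-1}(\cM_L)$ of $\spt T$ or of the graph of $f_L$,
\begin{equation}\label{e:fiber}
|p-\p(p)|\le C\sigma,\qquad|\p_{\pi_L}(p-\p(p))|\le C\tau\sigma,\qquad|D\p(p)-\p_{\pi_L}|\le C\tau.
\end{equation}
By (R), $\bG_{f_L}=\bT_{F_L}$ over $\cM_L$, for a map $F_L$ with values in $\Iq(\Sigma)$. Its normal part $N_L$ satisfies
\begin{equation}\label{e:NL}
\begin{gathered}
|N_L|\le C\sigma,\qquad\Lip(N_L)\le C\lambda,\qquad\int_{\cM_L}|DN_L|^2\le C\tau^2\ell^m,\\
\|T-\bT_{F_L}\|(\p^{-1}(\cM_L))\le C\lambda\tau^2\ell^m.
\end{gathered}
\end{equation}
For the third bound, differentiate $N_{L,i}=(\mathrm{id}-\p)\circ F_{L,i}$ to get $|DN_{L,i}|\le C\tau+C|\vec\bG_{f_L}-\pi_L|\circ F_{L,i}$. Then use the area formula and \eqref{e:f}.

By the constancy theorem, $\p$ maps $T\res\p^{-1}(\cM_L)$ to an integer multiple of $\cur{\cM_L}$. By the last bound in \eqref{e:NL}, the multiple is $Q$. A point of $\Gamma$ lies in arbitrarily small cubes of $\sS$, so by \eqref{e:fiber} the part of $T$ over $\Phi(\Gamma\cap I)$ is carried by $\cM$. It therefore equals its own projection, $Q\cur{\Phi(\Gamma\cap I)}$.

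\subsection{The average}
Let $L\in\sW$. Apply Lemma \ref{l:stokes} in $\B_{2r_L}(p_L)$ with $S=\bG_{f_L}$, $u=u_L$, $P_0=x$, $P_1=x\circ\p$ and $\zeta\in C_c^\infty(B_{r_L/2})$. Here again $|P_1-P_0|\le C\tau\sigma$ on $Z$ and $\int_Z|\nabla_Su_L|\,d\|S\|\le C\tau\ell^m$. Moreover $S(u_LP_1^*\omega)=\int_{\cM_L}\sum_iu_L(F_{L,i})\,\zeta(x)\,dx$. With Proposition \ref{p:center} we conclude
\[
\int_\cL\Big|\sum_iu_L(q+N_{L,i}(q))\Big|\le C\er.
\]
By \eqref{e:fiber}, $u_L(q+N_{L,i})=u_L(q)+\p_{\varkappa_L}N_{L,i}+O(\tau^2\sigma)$. Also $|u_L\circ\Phi|\le2|\varphi-g_L|$. So \eqref{e:phiL1} shows that $b=\etaa\circ N_L$ satisfies $\int_\cL|\p_{\varkappa_L}b|\le C\er$.

Since $q$ and $q+N_{L,i}$ lie in $\Sigma$, we have $|b^\perp|\le C_0\bA|N_L|^2\le C\tau\sigma$. The vector $b^\top$ is the projection of $b$ onto $T_q\Sigma\cap(T_q\cM)^\perp$, a plane within $C\tau$ of $\varkappa_L$. Thus $|b^\top|\le2|\p_{\varkappa_L}b|+C\tau^2\sigma$, and
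\begin{equation}\label{e:avL}
\int_\cL|(\etaa\circ N_L)^\top|\le C\er.
\end{equation}

\subsection{Patching}
For $L\in\sW$, project by $\p$ a rectifiable set carrying $T-\bT_{F_L}$. By \eqref{e:NL} we find an open set $O_L\subset\cL'$ with $|O_L|\le C\lambda\tau^2\ell^m$ such that $T=\bT_{F_L}$ over $\cL'\setminus O_L$. Slicing shows that $N_H=N_L$ a.e.\ on $\Phi(H'\cap L')\setminus(O_H\cup O_L)$. We enlarge the sets $O_L$ slightly to include the exceptional null sets.

Put $\cK=\cM\setminus\bigcup_LO_L$, so that $|\cL'\setminus\cK|\le C\lambda\tau^2\ell^m$. Define $N=N_L$ on $\cK\cap\cL'$ and $N=Q\cur0$ on $\Phi(\Gamma\cap I)$. The latter set meets no $\cL'$, by \eqref{e:sep}.

By the implicit function theorem, the points of $\Sigma\cap\p^{-1}(q)$ near $q$ are $q+\nu(q,v)$, where $v$ is the component of $\nu$ in $\{0\}\times\R^{\bar n}\times\{0\}$. We have $\|\nu-v\|_{C^2}\le C\mo^{1/2}$ and $\nu(q,0)=0$, so $|D_q\nu|\le C\mo^{1/2}|v|$. It therefore suffices to extend an $\Iq(\R^{\bar n})$-valued map $v$ from $K=\Phi^{-1}(\cK)$ to $I$, keeping on each $L'$ the bounds $|v|\le C\sigma$ and $\Lip(v)\le C\lambda$.

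Split $\sW$ into $C_0$ classes, within each of which the sets $L'$ are disjoint, and treat one class at a time. For each $L$ in the class, apply (E) to the restriction to $L'$ of the map built so far. Keep the new values only on $L\cap I$. The supremum bounds persist.

To check the Lipschitz bound on $H'$, let $\xi\in L\cap H'$ carry a new value, and let $\xi'\in H'$. If $\xi'\in L'$, the bound comes from (E). Otherwise $|\xi-\xi'|\ge\ell/8$, and it is enough that the oscillation on $H'$ be at most $C\lambda\ell$. This holds because each new value is within $C\lambda\ell$ of the value at a point of $K\cap L'\cap H'$. Such a point exists since $|L'\cap H'|\ge c\ell^m$.

After $C_0$ steps $N$ is defined on $\cM$. It is Lipschitz, because \eqref{e:sep} gives $|v|\le C\operatorname{dist}(\cdot,\Gamma)$. On $\cL$ it differs from $N_L$ only in a set of measure at most $C\lambda\tau^2\ell^m$. Since $\lambda\le\mo^{\gamma_1}\ell^{\gamma_1}$ and $\gamma_1-2\delta_2\ge\gamma_2$, the estimates \eqref{e:N1}--\eqref{e:N4} follow from \eqref{e:NL}, \eqref{e:avL} and the fact that $q+N_i(q)\in\Sigma$.\qed

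\appendix

\section{An interpolation inequality}

\begin{lemma}\label{l:interp}
Let $B\subset\R^m$ be a ball of radius at least $t$, let $k\ge5$ and let $w\in C^k(\overline B)$. Then
\[
\sum_{i=0}^4t^i\|D^iw\|_{C^0(B)}\le C(m,k)\big(t^{-m}\|w\|_{L^1(B)}+t^k\|D^kw\|_{C^0(B)}\big).
\]
\end{lemma}

\begin{proof}
Since $B$ is a union of balls of radius $t$, by scaling we may assume $B=B_1$ and $t=1$. Let $P$ be the Taylor polynomial of $w$ at $0$ of degree $k-1$. Then $\|w-P\|_{C^4}\le C\|D^kw\|_{C^0}$. Norms on a finite-dimensional space are equivalent, so $\|P\|_{C^4}\le C\|P\|_{L^1}\le C\|w\|_{L^1}+C\|D^kw\|_{C^0}$.
\end{proof}

\section{The normal component of the average}\label{a:ex}

We show that \eqref{e:old} can be incompatible with \eqref{e:N1} and \eqref{e:N2}. Let $m=\bar n=Q=2$ and $n=3$. For a large fixed $R$, let $\Sigma$ be the cylinder parametrized isometrically by
\[
\mathbb C^2\ni(z,w_1+iw_2)\mapsto\big(z,\,w_1,\,R\sin(w_2/R),\,R-R\cos(w_2/R)\big).
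\]
Let $T^0$ be the complex curve $\{w=\pm tz\}$ in $\B_{6\sqrt2}$, and let $t\downarrow0$. Assumption \ref{a:main} holds: the plane $\pi_0$ minimizes the excess by the symmetries $z\mapsto-z$ and $w\mapsto-w$. The number $\mo=\mathbf c(\Sigma)^2$ is independent of $t$, and constants may now depend on it.

In every $\B_L$ the excess is $O(t^2)$ and the height is $O(t)$. So all cubes of $\sW$ satisfy $\ell^{1+\beta_2}=O(t)$. The two sheets over $z=i$ are distinct, so by Proposition \ref{p:tilt}(i) this point belongs to some $L\in\sW$.

Take any $(\cK,F)$ as in Theorem \ref{t:normal} satisfying \eqref{e:N1} and \eqref{e:N2}, and let $\mathcal V=\cL\cap\cK$. Then $|\mathcal V|\ge c\ell^2$ and $|N|=O(t)$ on $\mathcal V$. For a.e.\ $q\in\mathcal V$, the value $F(q)$ consists of one point on each sheet, with $w_2=\pm t(1+o(1))$. Their midpoint has distance at least $ct^2$ from $\Sigma$, and hence from $q$.

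The left side of \eqref{e:old} is thus at least $ct^2\ell^2$. For $a=1$ the right side is $O(\ell^{2+\gamma_2/2}+t^{2+\gamma_2})\,\ell^2$. This is $o(t^2)\,\ell^2$, because $\gamma_2/2>2\beta_2$.

\end{document}
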